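# A short proof of the Ma–Quy theorem on tight Buchsbaum rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Quy characterized the local rings of prime characteristic in which $e(\mathfrak q)-\ell(R/\mathfrak q^*)$ does not depend on the parameter ideal $\mathfrak q$. We prove their theorem by counting lengths in one Koszul spectral sequence. The proof uses no earlier result on Buchsbaum rings, and it works for any submodule of the top local cohomology in place of the tight closure of zero. We also show by example that the derived-category condition in the theorem must be read over a regular presentation of the ring.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local ring of dimension $d\ge1$, and put $H=H^d_{\mathfrak m}(R)$. The letter $\mathfrak q$ denotes an ideal generated by a system of parameters (s.o.p.) $x=x_1,\dots,x_d$. Write $[r/x]\in H$ for the Čech class of $r/(x_1\cdots x_d)$. We call $R$ *unmixed* if $\dim R/P=d$ for every associated prime $P$.

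For a submodule $N\subseteq H$, put
$$\mathfrak q^N=\{r\in R:[r/x]\in N\}.$$
This depends only on $\mathfrak q$, since changing generators multiplies $[r/x]$ by a unit. Define $T_N$ by the triangle
$$T_N\to \mathbf R\Gamma_{\mathfrak m}R\to (H/N)[-d]\xrightarrow{+1}. \tag{1.1}$$
Concretely, apply $\Gamma_{\mathfrak m}$ to an injective resolution of $R$, and keep the terms of degree $<d$ and the $d$-cycles whose class lies in $N$. So $T_N$ is a bounded complex of $\mathfrak m$-power torsion modules, and hence of $\widehat R$-modules. In characteristic $p$, the choice $N=0^*_H$ gives the truncation $\tau^{<d,*}\mathbf R\Gamma_{\mathfrak m}R$ of [BMS].

Fix any surjection $A\to\widehat R$ with $A$ regular local.

**Theorem A** (Ma–Quy [MQ]). *Let $R$ be an unmixed excellent local ring of characteristic $p>0$ and dimension $d\ge 1$. The following are equivalent.*

1. *$e(\mathfrak q)-\ell(R/\mathfrak q^*)$ is independent of $\mathfrak q$.*
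2. *$\ell(\mathfrak q^*/\mathfrak q)$ is independent of $\mathfrak q$.*
3. *$\mathfrak m\mathfrak q^*\subseteq\mathfrak q$ for every $\mathfrak q$; that is, $\mathfrak m\subseteq\tau_{\rm par}(R)$.*
4. *$\tau^{<d,*}\mathbf R\Gamma_{\mathfrak m}R$ is quasi-isomorphic, over $A$, to a complex of $k$-vector spaces.*

### The base ring in (4)

The statement in [MQ] omits "over $A$", and its context suggests the category $D(R)$. The proof there, however, obtains the splitting by identifying a Koszul complex with an $\mathbf R\mathrm{Hom}$ over a regular ring, and this does not give a splitting in $D(R)$. For Buchsbaum modules, the corresponding distinction was studied by Goto [G].

A splitting in $D(R)$ gives one in $D(A)$, so our proof shows that (4) implies (1)–(3) under either reading. **The converse is false in $D(R)$**, and Section 6 gives a counterexample in every positive characteristic. That section is not needed for the proof of Theorem A.

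### Previous work

Goto and Nakamura [GN] characterized boundedness of $\ell(\mathfrak q^*/\mathfrak q)$. For F-injective rings that are F-rational on the punctured spectrum, (2) is due to Quy [Q] and (4) to Bhatt, Ma and Schwede [BMS]. A partial analogue for Frobenius closure appears in [GMMQS].

The only proof of Theorem A that I know is the one in [MQ]. It uses:

- for (1)⇔(2), the theorem of [GN] and the theories of pseudo generalized Cohen–Macaulay and pseudo Buchsbaum modules [CN, CL];
- for (3)⇒(2), relative Frobenius actions and uniform annihilators of local cohomology;
- for (2)⇒(4), the $\Gamma$-construction, Sharp's uniform test exponents, and the Buchsbaum criteria of Schenzel, Stückrad and Trung;
- for (4)⇒(3), the Cohen–Macaulayness of $R^+$ and Smith's theorem $\mathfrak q^*=\mathfrak q^+$.

### What is new

Our proof uses none of these results, and it gives a more general theorem.

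**Theorem B.** *Suppose that $R$ contains a field and $\widehat R$ is unmixed. For every submodule $N\subseteq H$, the following are equivalent.*

1. *$\alpha(\mathfrak q):=e(\mathfrak q)-\ell(R/\mathfrak q^N)$ is independent of $\mathfrak q$.*
2. *$\beta(\mathfrak q):=\ell(\mathfrak q^N/\mathfrak q)$ is independent of $\mathfrak q$.*
3. *$\mathfrak m\mathfrak q^N\subseteq\mathfrak q$ for every $\mathfrak q$.*
4. *$T_N$ is quasi-isomorphic, over $A$, to a complex of $k$-vector spaces.*

The idea is that $\beta$ is the length of $H^d(x;T_N)$ and $\alpha$ is a partial Euler characteristic of the same Koszul complex. Both detect any spectral sequence differential leaving degree $d$. Exterior multiplication moves the first obstruction to (4) into that degree.

Besides basic homological algebra and Cohen's structure theorem, we use local duality [BH, §3.5] and the standard facts [BH, §4.7]
$$e(\mathfrak q)=\sum_j(-1)^{d-j}\ell\big(H^j(x;R)\big)\le \ell(R/\mathfrak q). \tag{1.2}$$
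Passing from Theorem B to Theorem A needs only colon capturing and a test element.

Several ideas have antecedents. Miyazaki [Mi] studied the Buchsbaum property by spectral sequences. The choice of generators in Section 4 and the surjectivity argument of Lemma 3 come from the classical theory [Sc, SV, Tr]. For $N=0$, Lemma 4 is essentially in [CN]. Our direct proof of it uses linear functionals over a Noether normalization, as in [Ho].

**Conventions for Sections 2–4.** Parameter ideals of $R$ and $\widehat R$ correspond under extension, and completion changes none of the four conditions. So we assume that $R$ is complete and unmixed and contains a field. Write $T=T_N$. Its cohomology is $H^i_{\mathfrak m}(R)$ in degrees $i<d$ and $N$ in degree $d$. Since $H^0_{\mathfrak m}(R)=0$,
$$H^i(T)=0\quad\text{unless }1\le i\le d. \tag{1.3}$$

## 2. Koszul cohomology of $T$

For a sequence $y=y_1,\dots,y_n$, let $\Lambda$ be the exterior algebra on $\varepsilon_1,\dots,\varepsilon_n$. The Koszul complex of a complex $X$ is $K(y;X)=\Lambda\otimes X$, where the differential on $\Lambda$ is left multiplication by $\sum y_i\varepsilon_i$. Its cohomology is $H^j(y;X)$. Setting every $\varepsilon_i$ to zero gives a projection $K(y;X)\to X$.

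**Lemma 1.** *For every s.o.p. $x$,*
$$\mathfrak q^N/\mathfrak q\cong H^d(x;T),\qquad \alpha(\mathfrak q)=\sum_{j\le d}(-1)^{d-j}\ell\big(H^j(x;T)\big).$$

*Proof.* Since $K(x;R)$ has $\mathfrak m$-power torsion cohomology, we have $K(x;\mathbf R\Gamma_{\mathfrak m}R)\simeq K(x;R)$, and the projection $K(x;R)\to R$ lifts uniquely to $\mathbf R\Gamma_{\mathfrak m}R$. So the projection $K(x;\mathbf R\Gamma_{\mathfrak m}R)\to\mathbf R\Gamma_{\mathfrak m}R$ is the usual map from the Koszul complex to the Čech complex. On $H^d$ it is $r\mapsto[r/x]$.

Apply $K(x;-)$ to (1.1). The third term has no cohomology below degree $d$, and its $H^d$ is a submodule of $H/N$. Hence $H^j(x;T)\cong H^j(x;R)$ for $j<d$, and
$$H^d(x;T)\cong\ker(R/\mathfrak q\to H/N)=\mathfrak q^N/\mathfrak q.$$
The formula for $\alpha$ now follows from (1.2). ∎

Filtering $K(y;T)$ by exterior degree gives a spectral sequence $E(y)$:
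$$E_1^{a,i}=\Lambda^a\otimes H^i(T)\ \Longrightarrow\ H^{a+i}(y;T),\qquad \delta_r:E_r^{a,i}\to E_r^{a+r,\,i-r+1}.$$
We say it *degenerates* if $\delta_r=0$ for all $r\ge1$. It has two properties that we use.

- Left multiplication by $\varepsilon_j$ anticommutes with the differential of $K(y;T)$ and shifts the filtration by one. So each $\delta_r$ is $\Lambda$-linear up to sign.
- If $x$ is a subsequence of $y$, setting the other $\varepsilon_j$ to zero gives a morphism $E(y)\to E(x)$ that is surjective on $E_1$.

**Lemma 2.** *Let $n\ge d$. If $E(y)$ does not degenerate, then $y$ has a subsequence $x$ of length $d$ such that $E(x)$ has a nonzero differential leaving total degree $d$.*

*Proof.* Let $\delta_r$ be the first nonzero differential of $E(y)$, so that $E_r=E_1$. By $\Lambda$-linearity, there is a class $\xi\in H^i(T)=E_r^{0,i}$ with
$$\delta_r\xi=\sum_{|I|=r}\varepsilon_I\xi_I\ne0,\qquad \xi_I\in H^{i-r+1}(T).$$
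Fix $I$ with $\xi_I\ne0$. By (1.3), $r\le i\le d$. Choose a set $L\supseteq I$ of $d$ indices. Since $d-i\le d-r$, we can choose $J\subseteq L\setminus I$ with $|J|=d-i$.

Let $x=(y_j)_{j\in L}$. By the surjectivity above, $\delta_1,\dots,\delta_{r-1}$ also vanish in $E(x)$. The element $\varepsilon_J\xi\in E_r(x)$ has total degree $d$, and the coefficient of $\varepsilon_{I\cup J}$ in $\delta_r(\varepsilon_J\xi)$ is $\pm\xi_I\neq0$. ∎

**Lemma 3.** *If $E(y)$ degenerates for a regular system of parameters $y$ of $A$, then (4) holds.*

*Proof.* The edge maps $H^i(y;T)\to H^i(T)$ are surjective. The Koszul complex on $y$ resolves $k$ over $A$, so $H^i(y;T)=\operatorname{Hom}_{D(A)}(k[-i],T)$. Thus every class in $H^i(T)$ is the image of $1$ under a morphism $k[-i]\to T$. In particular, $H^i(T)$ is a $k$-vector space. Choose such a morphism for each element of a basis of each $H^i(T)$. Their sum is an isomorphism $\bigoplus_iH^i(T)[-i]\to T$ in $D(A)$. ∎

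## 3. Finiteness

**Lemma 4.** *Each of (1), (2), (3) implies that every $H^i(T)$ has finite length.*

*Proof.* **Degrees $i<d$.** Let $P$ be a prime with $\dim R/P=1$. Choose an s.o.p. $x',u$ with $x'=x_1,\dots,x_{d-1}$ in $P$, and put $\mathfrak q_t=(x',u^t)$.

The numbers $\alpha(\mathfrak q_t)$ are bounded above. Since $\alpha\le\beta$ by (1.2), this is clear under (1) or (2). Under (3),
$$\beta(\mathfrak q_t)\le\ell(0:_{R/\mathfrak q_t}u)=\ell\big(R/(\mathfrak q_t+uR)\big)=\ell(R/\mathfrak q_1).$$

Let $D=k[[x',u]]\subseteq R$ and $\mathfrak p=(x')D=P\cap D$. The $D$-module $R$ is finite of rank $e=e(\mathfrak q_1)$, and it is torsion-free because $R$ is unmixed. Let $\varphi:R\to D^s$ be a map whose coordinates generate $\operatorname{Hom}_D(R,D)$. By local duality over $D$, the map that $\varphi$ induces on $d$-th local cohomology is injective. So if $\varphi(r)\in\mathfrak pD^s$, then $[r/(x',u^t)]=0$, and hence $r\in\mathfrak q_t^N$.

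Let $M$ be the image of $R$ in $(D/\mathfrak p)^s=k[[u]]^s$. It is free over $k[[u]]$, say of rank $f$. We have just shown that $R/\mathfrak q_t^N$ is a quotient of $M/u^tM$. Therefore
$$\alpha(\mathfrak q_t)\ge te-tf,$$
and boundedness forces $f\ge e$.

It follows that some $e$ coordinates of $\varphi$ give a map $R_{\mathfrak p}\to D_{\mathfrak p}^e$ that is surjective modulo $\mathfrak p$. This map is surjective by Nakayama's lemma. It is then injective, because $R_{\mathfrak p}$ is torsion-free of rank $e$. So $R_{\mathfrak p}$ is free over $D_{\mathfrak p}$.

For $i<d$, the Matlis dual of $H^i_{\mathfrak m}(R)$ is the finite $R$-module $\operatorname{Ext}_D^{d-i}(R,D)$, which therefore vanishes at $P$. Since $P$ was arbitrary, $H^i_{\mathfrak m}(R)$ has finite length.

**Degree $d$.** The module $N$ is the increasing union of the images of $\mathfrak q^N/\mathfrak q$ for $\mathfrak q=(x_1^t,\dots,x_d^t)$, $t\ge1$. Under (3), $N$ is thus an Artinian module killed by $\mathfrak m$, so it has finite length.

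In the other two cases it suffices to bound $\beta$. This is immediate under (2). By Lemma 1, $\beta-\alpha$ is an alternating sum of the lengths of $H^j(x;T)$ for $j<d$. The page $E_1$ bounds these lengths independently of $x$, by the first part of the proof. So $\beta$ is also bounded under (1). ∎

## 4. Proof of Theorem B

**(4) implies (1), (2) and (3).** Lift $x$ to $A$. By (4), there are isomorphisms of $A$-modules
$$H^j(x;T)\cong\bigoplus_iH^i(T)^{\oplus\binom d{j-i}}.$$
The right side is a $k$-vector space independent of $x$. Apply Lemma 1.

**The length count.** From now on assume one of (1), (2), (3). By Lemma 4, the part of $E_1(x)$ of total degree $j$ has finite length $c_j$, independent of the s.o.p. $x$. Let $\rho_j(x)\geq 0$ be the sum, over all pages, of the lengths of the images of the differentials leaving total degree $j$. Then
$$\ell\big(H^j(x;T)\big)=c_j-\rho_j(x)-\rho_{j-1}(x).$$
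The alternating sum in Lemma 1 telescopes, and we obtain
$$\alpha(\mathfrak q)=\sum_{j\le d}(-1)^{d-j}c_j-\rho_d(x),\qquad \beta(\mathfrak q)=c_d-\rho_d(x)-\rho_{d-1}(x). \tag{4.1}$$

We claim that
$$\rho_j(x)=0\text{ for all }j\text{ if }x\text{ lies in a sufficiently high power of }\mathfrak m. \tag{4.2}$$
Build a subcomplex $T'\subseteq T$ by descending induction. Let $T'^{\,j}$ be generated by finitely many cycles that generate $H^j(T)$, together with preimages of finitely many generators of $T'^{\,j+1}\cap\partial T^j$. Then $T'\to T$ is a quasi-isomorphism, and some power $\mathfrak m^t$ kills $T'$. For $x$ in $\mathfrak m^t$, the Koszul part of the differential of $K(x;T')$ is zero. So $E(x)$ degenerates, which proves (4.2).

**(3) implies (2).** Write an s.o.p. as $x',u$. The modules $W=H^{d-1}(x';T)$ and $V=H^d(x';T)$ have finite length, and there are exact sequences
$$0\to W/u^tW\to H^d(x',u^t;T)\to(0:_Vu^t)\to0.$$
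By (3) and Lemma 1, $\mathfrak m$ kills the middle term. Taking $t\gg0$ shows that $\mathfrak m$ kills $W$ and $V$. Hence $\beta(x',u^t)=\ell(W)+\ell(V)$ for every $t\ge1$.

So raising one parameter to a power does not change $\beta$. Raise each parameter in turn to a high power. Then (4.1) and (4.2) give $\beta(\mathfrak q)=c_d$ for every $\mathfrak q$.

**Each of (1) and (2) implies (4).** If $\alpha$ or $\beta$ is constant, then (4.1) and (4.2) give $\rho_d(x)=0$ for every s.o.p. $x$.

Choose a regular system of parameters $y_1,\dots,y_n$ of $(A,\mathfrak n)$ such that any $d$ of its members form an s.o.p. of $R$. To do so, use prime avoidance to pick $y_{i+1}\in\mathfrak n$ outside $(y_1,\dots,y_i)+\mathfrak n^2$ and outside the preimages of the minimal primes of the rings $R/(y_j:j\in J)$, for all $J\subseteq\{1,\dots,i\}$ with $|J|<d$. These rings have positive dimension, so none of these primes is maximal.

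By Lemma 2, $E(y)$ degenerates. Lemma 3 gives (4). ∎

## 5. Proof of Theorem A

Let $R^\circ$ be the complement of the union of the minimal primes. We use three standard facts about an excellent local ring of characteristic $p$.

- **Nilpotents.** $I^*$ is the preimage of $(IR_{\rm red})^*$ [HH1, Proposition 4.1].
- **Test elements.** If $R$ is reduced, $c\in R^\circ$ and $R_c$ is regular, then some power of $c$ multiplies $I^*$ into $I$ for every ideal $I$. Such $c$ exist [HH2, Theorem 6.1].
- **Colon capturing.** If $R$ is equidimensional, then $(x_1^{t+1},\dots,x_d^{t+1}):(x_1\cdots x_d)^t\subseteq\mathfrak q^*$ for all $t$. Equivalently, $[r/x]=0$ implies $r\in\mathfrak q^*$ [Hu, Theorem 2.3].

Recall that $0^*_H$ consists of the classes $\eta$ such that $cF^e(\eta)=0$ for some $c\in R^\circ$ and all $e\gg0$. The following consequence is well known.

**Lemma 5.** *If $R$ is excellent and equidimensional and $N=0^*_H$, then $\mathfrak q^N=\mathfrak q^*$.*

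*Proof.* We have $cF^e[r/x]=[cr^{p^e}/x^{p^e}]$, so $\mathfrak q^*\subseteq\mathfrak q^N$. Conversely, suppose this class vanishes for all $e\gg0$. Colon capturing gives $cr^{p^e}\in(\mathfrak q^{[p^e]})^*$. For a test element $c'$ of $R_{\rm red}$, we get $c'cr^{p^e}\in\mathfrak q^{[p^e]}R_{\rm red}$ for all $e\gg0$. Hence $r\in\mathfrak q^*$. ∎

The completion of an unmixed excellent local ring is unmixed. So Theorem A is Theorem B with $N=0^*_H$. ∎

## 6. Condition (4) cannot be read in $D(R)$

**Proposition.** *In every characteristic $p>0$ there is a four-dimensional excellent local domain that satisfies the conditions of Theorem A, but for which $\tau^{<4,*}\mathbf R\Gamma_{\mathfrak m}R$ is not isomorphic in $D(R)$ to a complex of $k$-vector spaces.*

*Proof.* **The ring.** Let $k$ be algebraically closed of characteristic $p$, and let $C$ be a smooth projective curve of genus two. Its canonical ring is $B=k[s,t]\oplus k[s,t]w$, with $\deg s=\deg t=1$ and $\deg w=3$. Put $P=k[z_1,z_2,z_3]$ and
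$$S=\bigoplus_{n\ge0}B_{2n}\otimes_kP_{2n}.$$
This is the section ring of $\omega_C^2\boxtimes\mathcal O(2)$ on $C\times\mathbb P^2$. Set
$$f=z_1s+z_2t,\quad g=z_3s,\quad a=f^2,\quad b=fg,\quad c=g^2,\quad \theta=-z_2z_3w,$$
$$W=\langle z_1f,\ z_2f,\ z_2g,\ z_3g,\ z_1g+z_3f\rangle_k.$$
Since $f,g$ are linearly independent over $P$, we have $z_1g\notin W$. Define
$$\mathfrak m=\langle a,b,c\rangle_k\ \oplus\ \big((k[s,t]_4\otimes P_4)\oplus\theta W\big)\ \oplus\ S_{\ge3},\qquad R=k\oplus\mathfrak m.$$
As $S_1=k[s,t]_2\otimes P_2$, the space $\mathfrak m$ is an ideal of $S$. So $R$ is a subalgebra of finite codimension. It is finitely generated and regular away from $\mathfrak m$, and
$$\theta z_1g\notin R. \tag{6.1}$$
The example is $R_{\mathfrak m}$. We compute over $R$, since localizing does not change local cohomology.

**Local cohomology.** The Künneth formula gives
$$H^1_{\mathfrak m}(R)=S/R,\qquad H^2_{\mathfrak m}(R)=H^1(C,\mathcal O_C),\qquad H^3_{\mathfrak m}(R)=0,$$
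$$H=H^4_{\mathfrak m}(R)=\bigoplus_{n<0}H^1(C,\omega_C^{2n})\otimes H^2(\mathbb P^2,\mathcal O(2n)).$$
The ideal $\mathfrak m$ kills $S/R$. It also kills $H^2_{\mathfrak m}(R)$, which lies in degree zero.

Frobenius is injective on the second tensor factors of $H$. By the exact sequence $0\to\mathcal O_C\to F_*\mathcal O_C\to F_*\omega_C$, its kernel on $H^1(C,\omega_C^{2n})$ is a subquotient of $H^0(C,\omega_C^{1+2np})=0$. Since $k$ is perfect, Frobenius is injective on $H$.

By Section 5, a power of $\mathfrak m$ kills $0^*_H$, so $0^*_H$ has finite length. It is stable under Frobenius, which acts injectively and multiplies the negative degrees of $H$ by $p$. Hence $0^*_H=0$, and the truncation in question is $T=\tau^{\le2}\mathbf R\Gamma_{\mathfrak m}R$.

**A model for $T$.** Cover the punctured spectrum by the preimages of the affine open sets $\{s\ne0\}$ and $\{t\ne0\}$ of $C$. These preimages have $H^1(\mathcal O)=0$, by the Künneth formula. So $T$ is represented by the Čech complex
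$$R\to\Gamma_s\oplus\Gamma_t\xrightarrow{\ \partial\ }\Gamma_{st},\qquad \Gamma_h=\bigoplus_{n\ge0}B[1/h]_{2n}\otimes P_{2n}.$$
Here $\ker\partial=S$, embedded diagonally, and $H^2(T)$ has the basis $\eta=w/(s^2t)$, $\eta'=w/(st^2)$.

For $\xi\in\{\eta,\eta'\}$ and homogeneous $h\in\mathfrak m$, choose a homogeneous $u_h$ with $\partial u_h=h\xi$. For $h=a,b,c$, take its first component to be the sum of the terms of $h\xi$ with a negative power of $s$. These first components are:

| $\xi$ | $h=a$ | $h=b$ | $h=c$ |
|---|---|---|---|
| $\eta$ | $(2z_1z_2s+z_2^2t)w/s^2$ | $z_2z_3w/s$ | $0$ |
| $\eta'$ | $z_2^2w/s$ | $0$ | $0$ |

They give the following elements of $\ker\partial=S$:

| $\xi$ | $au_b-bu_a$ | $bu_c-cu_b$ | $au_c-cu_a$ | $bu_b-cu_a$ |
|---|---|---|---|---|
| $\eta$ | $\theta z_1f$ | $\theta z_3g$ | $\theta(z_1g+z_3f)$ | $\theta z_1g$ |
| $\eta'$ | $\theta z_2f$ | $0$ | $\theta z_2g$ | $\theta z_2g$ |

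**The conditions of Theorem A hold.** Extend $a,b,c$ to homogeneous generators $y_1,\dots,y_n$ of $\mathfrak m$, using elements of degree at least two. In $E(y)$, only $\delta_2$ can be nonzero, and it is determined by
$$\delta_2\xi=\pm\sum_{i<j}\varepsilon_i\varepsilon_j\,(y_iu_{y_j}-y_ju_{y_i})\in\Lambda^2\otimes S/R.$$
The coefficients of degree at least three vanish in $S/R$. Those of degree two lie in $\theta W\subseteq R$, by the table. So $E(y)$ degenerates, and Lemma 3 applies to $A=k[[Y_1,\dots,Y_n]]\to\widehat R$, $Y_i\mapsto y_i$.

**There is no splitting in $D(R)$.** A splitting over $R_{\mathfrak m}$ would restrict to one over $R$. It would then give a chain map from an $R$-free resolution $G_\bullet$ of $k$ to $T[2]$ sending $1\in G_0=R$ to $\eta$.

Lift $a,b$ to $\tilde a,\tilde b\in G_1$. Their images $u_a',u_b'\in T^1$ differ from $u_a,u_b$ by elements of $S$. Since $b^2=ca$, the element $b\tilde b-c\tilde a$ is a cycle in $G_\bullet$, and hence a boundary. So $bu_b'-cu_a'\in R$. As $\mathfrak mS\subseteq R$, we get $\theta z_1g=bu_b-cu_a\in R$, contradicting (6.1). ∎
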